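\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\theoremstyle{definition}
\newtheorem{exm}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\cl}[1]{{\mathcal{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\Puk}{\operatorname{Puk}}
\newcommand{\vn}{\mathbin{\overline{\otimes}}}

\begin{document}

\title{DIFFUSE CENTERS AND THE PUK\'ANSZKY\\ INVARIANT IN FREE GROUP FACTORS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a set of positive integers, let $2\le k\le\infty$, and let $\Gamma$
be a countable group. Dykema, Sinclair and Smith proved that
$L(\bb F_k*\Gamma)$ has a strongly singular masa with Puk\'anszky invariant
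$S\cup\{\infty\}$. We give a short proof of this theorem. The masa is placed
inside a subalgebra with diffuse center, and a single central unitary then
separates the prescribed finite multiplicities from the infinite multiplicity
that a free product creates. The same construction works in the hyperfinite
factor and, by a theorem of Popa, in every separable type $\mathrm{II}_1$
factor.
\end{abstract}

\section{Introduction}\label{sec1}

A maximal abelian self-adjoint subalgebra (masa) $A$ of a type
$\mathrm{II}_1$ factor $N$ acts on $L^2(N)$ from both sides, and the two
actions generate an abelian von Neumann algebra $\cl A=(A\cup JAJ)''$. The
Puk\'anszky invariant $\Puk_N(A)$, \cite{Puk}, is the set of
$n\in\bb N\cup\{\infty\}$ for which the commutant of $\cl A$ on
$L^2(N)\ominus L^2(A)$ has a nonzero summand of type $\mathrm I_n$. The main
theorem of Dykema, Sinclair and Smith, \cite[Theorem 3.3]{DSS}, realizes every
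set containing $\infty$ by a strongly singular masa in each of the factors
$L(\bb F_k*\Gamma)$. White, \cite{Wh}, later realized every nonempty set in
the hyperfinite factor $R$ by an inductive construction, and Mukherjee,
\cite{Muk}, building on the methods of \cite{DSS}, found uncountably many
nonconjugate singular masas in the free group factors for each set containing
$\infty$. Our purpose is to give a simpler proof of the theorem of \cite{DSS}.

The affine groups of $\bb Q$ readily give masas $B_n\subseteq R$ with
invariant $\{n\}$, \cite[Example 5.1]{SSpuk}. The difficulty, pointed out at
the end of \cite[Section 3]{DSS}, is that the value $n$ is lost in a free
product. Infinitely many further copies of the same bimodule appear, and the
invariant becomes $\{\infty\}$. In \cite{DSS} this is overcome by passing to
groups of $3\times3$ matrices, whose double cosets are analyzed by the theorem
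on noncommensurable stabilizers of \cite[Theorem 4.1]{SSpuk}. A further
theorem then handles direct sums inside free products. More generally,
multiplicities survive when the left-right measure of the masa is singular
to product measure, \cite[Section 5]{Muk}.

We keep the masas $B_n$ and adjoin a central copy of $\bb Z$ before taking the
free product. If $z$ is its generator and $M=R\vn L(\bb Z)$, then the vectors
fixed by $zJzJ$ are exactly those of $L^2(M)$. The projection onto $L^2(M)$
therefore belongs to $\cl A$ for \emph{every} masa $A$ of $M$, and nothing
outside $M$ can alter the multiplicities inside it. Moreover, different masas
$B_n$ can be placed under orthogonal central projections of $M$, where they do
not interact. No comparison of stabilizers or of measures is needed. We retain
from \cite{DSS} the plan of forming a direct sum of masas in a hyperfinite
algebra and then taking a free product. Masas assembled over a partition of
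the identity in one tensor factor also appear in \cite[Section 4]{Wh}.

The second section proves three elementary lemmas, each known in substance.
The third contains the construction and completes the proof of the theorem.
The fourth, which is not needed for that proof, applies the construction to
other factors and to the conjugacy problem.

All groups are countable and discrete. The algebras $M$, $N$ and $R$ have
separable preduals and fixed faithful normal tracial states, denoted $\tau$,
and inclusions are unital and trace preserving. Beyond textbook material, the
proof of the theorem quotes two isomorphisms. Both are also used in
\cite{DSS}, and neither concerns masas.
\begin{itemize}
\item[(C)] If $G$ is an infinite amenable i.c.c.\ group, then $L(G)\cong R$
(Connes, \cite{Con}).
\item[(D)] If $K$ is an infinite amenable group, then
$L(K*\bb Z)\cong L(\bb F_2)$ (Dykema, \cite[Section 5]{Dyk}).
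\end{itemize}

\section{Bimodules and strong singularity}\label{sec2}

For a tracial von Neumann algebra $B$, write $\cl C_B$ for the \emph{coarse
bimodule} $L^2(B)\otimes L^2(B)$, with actions
$a(\xi\otimes\eta)b=a\xi\otimes\eta b$. The direct sum of $d$ copies of a
bimodule $\cl H$ is denoted $\cl H^{\oplus d}$, for
$d\in\bb N\cup\{\infty\}$. A unitary $w\in N$ is a \emph{Haar unitary} if
$\tau(w^j)=0$ for $j\ne0$. Its powers are then orthonormal, so
$\langle w^jx,y\rangle=\langle w^j,yx^*\rangle\to0$ for $x,y\in N$. Thus
$w^j\to0$ weakly on $L^2(N)$ as $j\to\infty$.

A subgroup $H\subseteq G$ is \emph{malnormal} if $H\cap gHg^{-1}$ is trivial
for every $g\notin H$. Equivalently, the action of $H\times H$ on
$G\setminus H$ by left and right multiplication is free.

\begin{lem}\label{lem:cosets}
If $H$ is malnormal in $G$ and $G\setminus H$ consists of $d$ double cosets,
then $\ell^2(G)\ominus\ell^2(H)\cong\cl C_{L(H)}^{\oplus d}$ as
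$L(H)$-bimodules.
\end{lem}

\begin{proof}
For $g\notin H$, freeness of the action shows that
$\delta_h\otimes\delta_{h'}\mapsto\delta_{hgh'}$ is a unitary from
$\cl C_{L(H)}$ onto $\ell^2(HgH)$. It intertwines both actions of $H$, and
hence those of $L(H)$. Now sum over the double cosets.
\end{proof}

The groups in the next lemma are those of \cite[Example 5.1]{SSpuk}, a variant
of Puk\'anszky's original examples.

\begin{lem}\label{lem:affine}
For each $n\in\bb N\cup\{\infty\}$ there is an abelian von Neumann subalgebra
$B_n\subseteq R$, containing a Haar unitary $w_n$, such that
$L^2(R)\ominus L^2(B_n)\cong\cl C_{B_n}^{\oplus n}$ as $B_n$-bimodules.
\end{lem}

\begin{proof}
Let $H_n$ consist of the nonzero rationals in whose prime factorization the
exponent of $2$ is a multiple of $n$ (is zero, if $n=\infty$). This subgroup
of $\bb Q^\times$ has index $n$ and contains $3$. Let $G_n$ be the solvable
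group of maps $t\mapsto ht+q$ of $\bb Q$, with $h\in H_n$ and $q\in\bb Q$. A
nontrivial translation has infinitely many conjugates under the maps
$t\mapsto3^jt$. An element with $h\neq1$ has a unique fixed point, which
conjugation by translations moves to any rational. Thus $G_n$ is i.c.c., and
(C) identifies $L(G_n)$ with $R$.

View $H_n$ as the stabilizer of $0$ in $G_n$. It is malnormal because only the
identity fixes two points. Its nontrivial double cosets correspond to its
orbits on $\bb Q\setminus\{0\}$, of which there are $n$. By Lemma
\ref{lem:cosets} we may take $B_n=L(H_n)$, with $w_n$ the group element
$t\mapsto3t$.
\end{proof}

Let $\bb E_A$ be the trace preserving conditional expectation onto $A$. A masa
$A\subseteq N$ is \emph{strongly singular}, \cite{SSgafa}, if every unitary
$u\in N$ satisfies
\begin{equation}\label{eq:ss}
\sup_{y\in N,\ \|y\|\le1}\|\bb E_{uAu^*}(y)-\bb E_A(y)\|_2
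\ \ge\ \|u-\bb E_A(u)\|_2 .
\end{equation}
The following criterion combines the estimate behind
\cite[Theorem 4.7]{SSgafa} and \cite[Lemma 2.1]{RSS} with the argument that
coarse inclusions are mixing, \cite[Proposition 2.6.3]{Pcoarse}.

\begin{lem}\label{lem:ss}
Let $A\subseteq N$ be an abelian von Neumann subalgebra containing a Haar
unitary $w$. Suppose that $L^2(N)\ominus L^2(A)$ is a direct sum of
$A$-bimodules, each a Hilbert space tensor product $\cl E\otimes\cl F$ on
which left multiplication by $w$ acts only on $\cl E$, and right
multiplication by $A$ acts only on $\cl F$. Then $A$ is a strongly singular
masa in $N$.
\end{lem}

\begin{proof}
For every norm bounded sequence $(b_j)$ in $A$,
\begin{equation}\label{eq:mix}
\lim_{j\to\infty}\langle w^j\xi b_j^*,\eta\rangle=0,
\qquad \xi,\eta\in L^2(N)\ominus L^2(A).
\end{equation}
Indeed, by linearity and density we may take $\xi$ and $\eta$ to be elementary
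tensors in one summand. The inner product is then a matrix coefficient of
$w^j$ on $\cl E$, which tends to $0$, times a bounded term from $\cl F$.

Given a unitary $u\in N$, put $a=\bb E_A(u)$, $x=u-a$ and
$b_j=\bb E_A(xw^jx^*)$. Since $\bb E_A(x)=0$, we have
$\bb E_A(uw^ju^*)=aw^ja^*+b_j$, and \eqref{eq:mix} gives
\[
\|b_j\|_2^2=\tau(xw^jx^*b_j^*)=\langle w^jx^*b_j^*,x^*\rangle\longrightarrow0.
\]
The unitaries $y_j=uw^ju^*$ are fixed by $\bb E_{uAu^*}$, and
\[
\|y_j-\bb E_A(y_j)\|_2^2=1-\|aw^ja^*+b_j\|_2^2
\ \ge\ 1-(\|a\|_2+\|b_j\|_2)^2 .
\]
The right side tends to $1-\|a\|_2^2=\|u-a\|_2^2$, which proves
\eqref{eq:ss}. If $u$ commutes with $A$, then the left side of \eqref{eq:ss}
is zero, so $u\in A$. Hence $A$ is also maximal abelian.
\end{proof}

\section{Construction of the masas}\label{sec3}

Let $D=L(\bb Z)$, with its canonical Haar unitary generator $z$, and let
\[
M=R\vn D .
\]
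We identify $D$ with the center $1\otimes D$ of $M$.

\begin{prop}\label{prop:main}
Let $N$ be a type $\mathrm{II}_1$ factor containing $M$ so that
\begin{equation}\label{eq:coarse}
L^2(N)\ominus L^2(M)\cong\cl C_M^{\oplus\infty}
\end{equation}
as $M$-bimodules. Then, for each $S\subseteq\bb N$, there is a strongly
singular masa $A$ in $N$ with $\Puk_N(A)=S\cup\{\infty\}$.
\end{prop}

\begin{proof}
Put $T=S\cup\{\infty\}$. Since $D$ is diffuse, it contains nonzero projections
$p_n$, $n\in T$, with sum $1$. In the notation of Lemma \ref{lem:affine},
define
\[
A=\bigoplus_{n\in T}B_n\vn Dp_n\subseteq M,\qquad
w=\sum_{n\in T}w_n\otimes p_n .
\]
Then $A$ is abelian and contains both $D$ and the Haar unitary $w$. Lemma
\ref{lem:affine} and \eqref{eq:coarse} give a decomposition of $A$-bimodules
\begin{equation}\label{eq:decomp}
L^2(N)\ominus L^2(A)\ \cong\
\underbrace{\bigoplus_{n\in T}\cl H_n^{\oplus n}}_{L^2(M)\ominus L^2(A)}
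\ \oplus\
\underbrace{\cl C_M^{\oplus\infty}}_{L^2(N)\ominus L^2(M)},
\end{equation}
where $\cl H_n=L^2(B_n)\otimes L^2(B_n)\otimes L^2(Dp_n)$. On $\cl H_n$ both
actions of $A(1-p_n)$ vanish, while $b\otimes d\in B_n\vn Dp_n$ acts on the
left as $b\otimes1\otimes d$ and on the right as $1\otimes b\otimes d$.

On each of $\cl H_n$ and $\cl C_M$, left multiplication by $w$ involves only
the first tensor factor, and right multiplication by $A$ only the remaining
ones. By Lemma \ref{lem:ss}, $A$ is a strongly singular masa in $N$.

Let $e_M$ be the projection onto $L^2(M)$, and consider the unitary
$U=zJzJ\in\cl A$, given by $U\xi=z\xi z^*$. It fixes every vector of $L^2(M)$,
because $z$ is central in $M$. On $\cl C_M$ we have
$U^j(\xi\otimes\eta)=z^j\xi\otimes\eta z^{-j}$, so $U^j\to0$ weakly there, and
$U$ has no nonzero fixed vector in $\cl C_M^{\oplus\infty}$. Thus $e_M$ is the
spectral projection of $U$ for $\{1\}$, and so
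\[
e_M\in\cl A .
\]
The projections $p_ne_M$ and $1-e_M$ therefore lie in $\cl A$. On
$L^2(N)\ominus L^2(A)$ their ranges are the summands $\cl H_n^{\oplus n}$ and
$\cl C_M^{\oplus\infty}$ of \eqref{eq:decomp}, so the commutant of $\cl A$ on
this space is the direct sum of its commutants on these summands.

On $\cl H_n$ the two actions generate $B_n\vn B_n\vn Dp_n$. This abelian
algebra has the cyclic vector $1\otimes1\otimes p_n$, so it is maximal abelian
in $B(\cl H_n)$, and its commutant on $\cl H_n^{\oplus n}$ is of type
$\mathrm I_n$. On $\cl C_M^{\oplus\infty}$ the commutant of $\cl A$ is the
tensor product of a type I algebra with $B(\ell^2(\bb N))$, so it is of type
$\mathrm I_\infty$. Hence $\Puk_N(A)=T$.
\end{proof}

The theorem of Dykema, Sinclair and Smith follows. Below, $\bb F_0$ is the
trivial group, $\bb F_1=\bb Z$, and $\infty-1=\infty-2=\infty$.

\begin{thm}\label{thm:main}
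For every $S\subseteq\bb N$, every $k\in\{2,3,\ldots,\infty\}$ and every
countable discrete group $\Gamma$, the factor $L(\bb F_k*\Gamma)$ contains a
strongly singular masa with Puk\'anszky invariant $S\cup\{\infty\}$.
\end{thm}

\begin{proof}
Let $K=G_1\times\bb Z$, with $G_1$ as in the proof of Lemma \ref{lem:affine}.
Then $K$ is amenable and $L(K)=M$. Put $\Lambda=\bb F_{k-1}*\Gamma$ and
$N=L(K*\Lambda)$. By (D),
\[
N\cong L(K*\bb Z)*L(\bb F_{k-2}*\Gamma)
\cong L(\bb F_2)*L(\bb F_{k-2}*\Gamma)\cong L(\bb F_k*\Gamma).
\]
Each element of $K*\Lambda$ outside $K$ is uniquely of the form $hgh'$, where
$h,h'\in K$ and $g$ is a reduced word whose first and last letters lie in
$\Lambda$. So $K$ is malnormal and has infinitely many double cosets. Lemma
\ref{lem:cosets} gives \eqref{eq:coarse}, and Proposition \ref{prop:main}
applies.
\end{proof}

\section{Masas in other factors}\label{sec4}

Free products were used only to obtain \eqref{eq:coarse}. A wreath product
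serves equally well, and recovers the result of \cite[Section 4]{DSS} on the
hyperfinite factor.

\begin{exm}\label{ex:R}
Let $G$ be the group of maps $t\mapsto3^jt+q$, with $j\in\bb Z$ and
$q\in\bb Q$. It is torsion free and solvable, and it is i.c.c.\ by the
argument of Lemma \ref{lem:affine}. Thus $K=G\times\bb Z$ is torsion free and
$L(K)=M$. Let $V$ be the group of finite subsets of $K$ under symmetric
difference, on which $K$ acts by translation. The wreath product $V\rtimes K$
is solvable, and it is i.c.c.\ since $K$ is infinite, so
$L(V\rtimes K)\cong R$ by (C).

The action of $K$ on the coset space $(V\rtimes K)/K$ is its action on $V$.
The stabilizer of a nonempty finite set is finite, hence trivial, and sets of
different sizes lie in different orbits. So $K$ is malnormal with infinitely
many double cosets, and \eqref{eq:coarse} holds with $N\cong R$. By
Proposition \ref{prop:main}, each $S\cup\{\infty\}$ is the invariant of a
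strongly singular masa in the hyperfinite factor.$\hfill\square$
\end{exm}

One further quoted result removes all restrictions on the factor. Popa,
\cite[Theorem 1.1]{Pcoarse}, proved that every separable type $\mathrm{II}_1$
factor $N$ has a subfactor $P\cong R$ whose left and right actions on
$L^2(N)\ominus L^2(P)$ extend to a normal representation of
$P\vn P^{\mathrm{op}}$. He deduced the case $S=\emptyset$ of the next
corollary, \cite[Corollary 1.2]{Pcoarse}. For McDuff factors, the values
$S\cup\{\infty\}$ were obtained by White, \cite[Theorem 6.7]{Wh}.

\begin{cor}\label{cor:all}
For each $S\subseteq\bb N$, every separable type $\mathrm{II}_1$ factor $N$
contains a strongly singular masa with Puk\'anszky invariant
$S\cup\{\infty\}$.
\end{cor}

\begin{proof}
Take $P\subseteq N$ as above, and embed $M$ in $P$ as in Example \ref{ex:R}.
Then $\cl L=L^2(N)\ominus L^2(P)$ is a separable normal module over
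$M\vn M^{\mathrm{op}}$, so it embeds in the infinite multiple
$\cl C_M^{\oplus\infty}$ of the standard module. Thus
$L^2(N)\ominus L^2(M)\cong\cl C_M^{\oplus\infty}\oplus\cl L$ both contains and
embeds in $\cl C_M^{\oplus\infty}$. The Schr\"oder--Bernstein theorem for
projections gives \eqref{eq:coarse}, and Proposition \ref{prop:main} applies.
\end{proof}

\begin{rem}
The construction also gives nonconjugate masas with equal invariants, which
were found in the free group factors in \cite[Section 6]{DSS} and \cite{Muk}
by means of the measure-multiplicity invariant. Let $n\in S$. The part of
$L^2(N)\ominus L^2(A)$ of multiplicity $n$ is $\cl H_n^{\oplus n}$, and the
left action of $A$ on it has kernel $A(1-p_n)$. Hence $\tau(p_n)$ depends only
on the isomorphism class of the inclusion $A\subseteq N$. Since $T$ contains
both $n$ and $\infty$, this trace can be chosen to be any number in $(0,1)$.
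For nonempty $S$, Theorem \ref{thm:main} and Corollary \ref{cor:all} therefore
each provide a continuum of masas, no two of which are conjugate by an
automorphism.$\hfill\square$
\end{rem}

\end{document}
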